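\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{The connected components of a random lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_n$ be a Kac polynomial whose coefficients have any centered subgaussian law of variance one; random signs are allowed. We show that the lemniscate $\{|p_n|=1\}$ has $n-4\log n$ connected components, up to Gaussian fluctuations of order $\sqrt{\log n}$, and we find the large deviation rate for having more components than this. For complex Gaussian coefficients, the maximal number $n$ of components occurs with probability $n^{-4+o(1)}$. We also answer a question of Lundberg and Ramachandran on the lengths of the components. Whatever the law, for $1\ll k\ll n$ the $k$-th longest component has length asymptotic to $2\pi\Gamma(5/3)^{3/2}k^{-3/2}$.
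\end{abstract}

\maketitle

\section{Introduction}

If $p$ is a polynomial of degree $n$ and $t>0$, the lemniscate $\{z\in\C:|p(z)|=t\}$ has at most $n$ connected components, because each component surrounds a zero. For small $t$ there is one oval around each distinct zero. As $t$ grows the ovals merge, and they do so at the critical points of $p$.

\subsection{Extremal and typical lemniscates}
Erd\H{o}s, Herzog and Piranian \cite{EHP} conjectured that $z^n-1$ gives the longest lemniscate $\{|p|=1\}$ among monic polynomials of degree $n$. Tao \cite{Tao} proved this for large $n$, and a recent preprint of Zhang \cite{Zhang} treats every degree.

Lundberg and Ramachandran \cite{LR} asked what a typical lemniscate looks like. They considered
\[
\Lambda_n=\{z\in\C:|p_n(z)|=t\},\qquad p_n(z)=\sum_{j=0}^na_jz^j,
\]
with $t=1$ and independent standard complex Gaussians $a_j$. They showed that the mean length converges, that the number $b_0(\Lambda_n)$ of components has mean $n-o(n)$, and that a macroscopic component occurs with positive probability. They proposed studying the distribution of the lengths of the components, and they pointed out that the mean length depends on the choice of model.

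We determine the term $o(n)$, its fluctuations, and the distribution of the lengths, for a general coefficient law. Throughout, $t>0$ is fixed and the $a_j$ are i.i.d.\ complex random variables with
\[
\E a_0=0,\qquad \E|a_0|^2=1,\qquad \E e^{c|a_0|^2}<\infty\ \text{ for some }c>0 .
\]
No density is assumed. Put $\nu=2$ if the law is carried by a line, and $\nu=1$ otherwise. When $\nu=2$ we multiply by a unimodular constant and assume that the $a_j$ are real. We write
\[
\lambda=4t^2,\qquad D_n=n-b_0(\Lambda_n).
\]

\subsection{The number of components}
Our main result is the following.

\begin{thm}\label{thm:clt}
As $n\to\infty$,
\[
\frac{b_0(\Lambda_n)-(n-\lambda\log n)}{\sqrt{\nu\lambda\log n}}
\]
converges in distribution to a standard real Gaussian.
\end{thm}

\subsection{Maximal lemniscates are polynomially rare}
The number $D_n$ of missing components behaves like $\nu$ times a Poisson variable, even far into its lower tail.

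\begin{thm}\label{thm:ldp}
For $0<\alpha<\lambda$, put $\psi(\alpha)=\lambda-\alpha+\alpha\log(\alpha/\lambda)$. Then
\[
\P\{b_0(\Lambda_n)\ge n-\alpha\log n\}=n^{-\psi(\alpha)/\nu+o(1)} .
\]
\end{thm}

In the model of \cite{LR} we can go all the way to the maximum.

\begin{thm}\label{thm:max}
If the $a_j$ are standard complex Gaussians, then
\[
\P\{b_0(\Lambda_n)=n\}=n^{-\lambda+o(1)}\qquad\text{and}\qquad \E b_0(\Lambda_n)=n-\lambda\log n+O(1).
\]
\end{thm}

\subsection{The lengths of the components}
Let $|\Lambda_{n,k}|$ be the length of the $k$-th longest component of $\Lambda_n$, or $0$ if there are fewer than $k$ components.

\begin{thm}\label{thm:len}
If $k=k(n)\to\infty$ and $k/n\to0$, then
\[
k^{3/2}|\Lambda_{n,k}|\longrightarrow 2\pi t\,\Gamma(5/3)^{3/2}\quad\text{in probability.}
\]
\end{thm}

\subsection{Remarks}
Call a critical point $z$ of $p_n$ \emph{small} if $|p_n(z)|\le t$. Each small critical point costs one component. We will see that, in the variable $-\log(1-|z|)$, these points are close to a Poisson process of rate $\lambda$ on $[0,\log n]$. (For real coefficients they come in conjugate pairs, which arrive at half that rate.) Counting components through critical values is a known device. For polynomials with i.i.d.\ zeros, where the answers are very different, see Ghosh \cite{Ghosh} and Ghosh, Ramachandran and Shekhar \cite{GRS}.

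The closest earlier result on Kac polynomials is due to Michelen and Yakir \cite{MY}. They proved a universal Poisson limit for the distances of order $n^{-5/4}$ between zeros. Such a pair of zeros corresponds to a critical value of order one, attained within $O(1/n)$ of the unit circle. Their theorem thus concerns the last of the $\log n$ scales that contribute here.

The use of a local limit theorem away from arithmetically bad angles goes back to Konyagin and Schlag \cite{KS}. In Lemma \ref{lem:llt}, the combination of Dirichlet's theorem with differences of high order is adapted from Cook and Nguyen \cite{CN}. We need a form that allows a growing number of points, some very close together, and that survives conditioning. Section \ref{sec:max} uses a Palm coupling of the kind familiar from the Stein--Chen method.

Theorem \ref{thm:max} may be compared with the polynomial decay of the probability that a real Kac polynomial of even degree has no real zeros \cite{DPSZ}, and with the exponential rarefaction of maximal real curves \cite{GW}. Its first assertion cannot hold for every law. Suppose that $a_j=\pm1$, that $t>4$, and that $n$ is large. If $b_0(\Lambda_n)=n$, then a branch of $p_n^{-1}$ maps $\{|w|<t\}$ into $\{|z|<3\}$ and has derivative $\pm1$ at $a_0$. This contradicts Cauchy's estimate.

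\subsection{Outline of the paper}
Section \ref{sec:KR} proves an approximate Kac--Rice formula for general coefficients. In Section \ref{sec:clt} we deduce a Poisson approximation on annuli and prove Theorem \ref{thm:clt}. Theorems \ref{thm:ldp}, \ref{thm:max} and \ref{thm:len} are proved in Sections \ref{sec:ldp}, \ref{sec:max} and \ref{sec:len}. The constants $C,c>0$ depend only on $t$ and the law of $a_0$. Zeros and critical points are counted with multiplicity.

\section{A Kac--Rice formula for general coefficients}\label{sec:KR}

\subsection{The polynomial at scale $N$}\label{sec:setup}
Let $N$ be a large real number, let $n\ge2N$, and put
\[
L=\log N,\qquad B=\exp(L^{0.1}),\qquad W=\exp(L^{0.3}),\qquad Q=\exp(L^{0.8}).
\]
Consider coefficients $b_0,\dots,b_n$. Those with index in an interval $\cJ\supset[N/2,N]$ are independent copies of $a_0$. The others are constants, which will come from conditioning, and we assume that
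\begin{equation}\label{eq:H}
\max_{|z|=1}\Big|\sum_{j\le m,\ j\notin\cJ}b_jz^j\Big|\le2\sqrt{m+N}\,\log^2(m+N)\quad\text{for all }m .
\end{equation}
On the cylinder $\C/2\pi iN\Z$ define
\[
F(u)=N^{-1/2}\sum_{j=0}^nb_je^{-ju/N},\qquad X(u)=(F(u),F'(u),F''(u)).
\]
We work in the strip $S=\{e^{-\ell}/2\le\Re u\le2\}$, where $1\le\ell\le L^{0.05}$. If $n=2N$, we take instead $S=\{-1\le\Re u\le2\}$ and $\ell=1$.

The subgaussian tail bound and Bernstein's inequality give the Salem--Zygmund estimate
\begin{equation}\label{eq:SZ}
\P\Big\{\max_{|z|=1}\Big|\sum_{j\le m}a_jz^j\Big|>\sqrt{m+N}\log(m+N)\text{ for some }m\ge M\Big\}\le e^{-c\log^2(M+N)}.
\end{equation}
It remains true if some terms are omitted. By summation by parts, the bounds in \eqref{eq:H} and \eqref{eq:SZ} give $|F^{(m)}|\le CL^2e^{4\ell}$ near $S$ for $m\le3$. Hence the event
\[
\cB=\{|F^{(m)}|\le B\text{ for }0\le m\le3\text{ on the }B^{-1}\text{-neighborhood of }S\}
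\]
has probability at least $1-e^{-cL^2}$. The means and standard deviations of the entries of $X(u)$ are also at most $B$.

Call $u$ \emph{major} if $\dist(q\,\Im u/2\pi N,\Z)\le Q^2/N$ for some integer $1\le q\le Q$. Cut $S$ by horizontal lines, symmetrically about the real axis, into \emph{cells} of height between $1/2$ and $1$. A cell is \emph{major} if it is within distance $1$ of a major point. There are $O(Q^3)$ major cells. Let $S^*$ be the union of the other cells, restricted to $0<\Im u<\pi N$ if $\nu=2$.

\subsection{A local limit theorem}
Let $\tau$ be the shift, $(\tau y)_j=y_{j+1}$. For a polynomial $P$ of degree at most two, $\|P\|$ denotes the Euclidean norm of its coefficients.

\begin{lemma}\label{lem:sep}
Let $\max(2,m)\le U\le N^{1/10}$. Let $u_1,\dots,u_m$ be points of the cylinder with $|\Re u_i|\le2$ and mutual distances at least $1/U$. Put
\begin{equation}\label{eq:y}
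z_i=e^{-u_i/N},\qquad y_j=N^{-1/2}\sum_iP_i(j/N)z_i^j,\qquad \deg P_i\le2 .
\end{equation}
If $I\subset[0,N]$ consists of at least $N/U$ consecutive integers, then
$\sum_{j\in I}|y_j|^2\ge U^{-Cm}\max_i\|P_i\|^2$.
\end{lemma}

\begin{proof}
Fix $i$ and let $H=\lfloor N/(10mU)\rfloor$. For $i'\ne i$ write $v=(u_i-u_{i'})/N$ with $|\Im v|\le\pi$. Take $h=h(i')=1$ if $|v|\ge1$, and $h=\min(H,\lfloor1/|v|\rfloor)$ otherwise. Then $|z_i^h-z_{i'}^h|\ge cU^{-3}$.

The operator $\prod_{i'\ne i}(\tau^h-z_{i'}^h)^3$ has degree at most $|I|/3$ in $\tau$, and its coefficients have $\ell^1$ norm at most $C^m$. It annihilates every term of \eqref{eq:y} except the $i$-th. Each of its factors acts on $P_i$ by a triangular $3\times3$ matrix with bounded entries and diagonal $z_i^h-z_{i'}^h$. So it maps $y$ to $N^{-1/2}P(j/N)z_i^j$, where $\|P\|\ge U^{-Cm}\|P_i\|$. On the first half of $I$, this sequence has squared $\ell^2$ norm at least $cU^{-5}\|P\|^2$.
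\end{proof}

\begin{lemma}\label{lem:llt}
Let $k\le L^{0.1}$. Let $u_1,\dots,u_k\in S$ lie within distance $1$ of $S^*$ and have mutual distances at least $W^{-3}$. The real covariance matrix of $\mathbf X=(X(u_1),\dots,X(u_k))$ has least eigenvalue at least $\exp(-CL^{0.4})$, and at least $c$ if $k=1$. If $g$ is the Gaussian density with the same mean and covariance as $\mathbf X$, then for every integrable Lipschitz function $\Psi$ on $\C^{3k}$,
\[
\Big|\E\Psi(\mathbf X)-\int\Psi g\Big|\le N^{-2/5}\|\Psi\|_{L^1}+\exp(-L^{1.14})\Lip(\Psi).
\]
\end{lemma}

\begin{proof}
For $\xi\in\C^{3k}$, the real inner product $\langle\xi,\mathbf X\rangle$ equals $\sum_j\Re(b_jy_j)$, where $y$ has the form \eqref{eq:y} and $\sum\|P_i\|^2=|\xi|^2$. If $\nu=2$ we replace $y$ by $\Re y$, which has the same form with the $2k$ separated nodes $u_i,\bar u_i$. In both cases $\Re(a_0y_j)$ has variance at least $c|y_j|^2$. Lemma \ref{lem:sep} with $U=W^3$ gives
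\begin{equation}\label{eq:low}
\sum_{N/2\le j\le N}|y_j|^2\ge\exp(-CL^{0.4})|\xi|^2 .
\end{equation}
For $k=1$ we may take $U=3$. This proves the first assertion.

Put $R=\exp(L^{0.45})$ and $\eta=\exp(-L^{1.15})$. Let $\mathcal L$ be an additive subgroup of $\C$ whose nonzero elements have modulus at least a constant $c_0>0$. We claim that
\begin{equation}\label{eq:claim}
\sum_{N/2\le j\le N}\dist(y_j,\mathcal L)^2\ge L^2\qquad\text{for }R\le|\xi|\le\eta^{-2}.
\end{equation}
Suppose not, and write $y_j=\gamma_j+e_j$ with $\gamma_j\in\mathcal L$ and $\sum|e_j|^2<L^2$. Let $d=\lceil L^{0.6}\rceil$. At most $C4^dL^2$ indices have $|e_j|>c_02^{-d-1}$. So some interval $I\subset[N/2,N]$ of length at least $Ne^{-2d}$ contains none of them.

By Dirichlet's theorem there is $1\le q\le\exp(2L^{0.7})$ with $|z_i^q-1|\le Ce^{-d}$ for all $i$. Then $\tau^q-1$ acts on each $P_i$ with norm at most $Ce^{-d}$. Since $d^2\ge L^{1.2}$, we get $|(\tau^q-1)^dy|\le c_0/4$ on $I$. If $[j,j+qd]\subset I$, the element $((\tau^q-1)^d\gamma)_j$ of $\mathcal L$ therefore has modulus less than $c_0$, and it vanishes. Since $\tau^q-1$ divides $\tau^{qh}-1$, we also have $((\tau^{qh}-1)^d\gamma)_j=0$ whenever $[j,j+qhd]\subset I$.

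Choose $i$ with $\|P_i\|$ largest. As $u_i$ is not major, there is $1\le h\le N/Q^2$ with $\Re z_i^{qh}\le0$. Then $|z_i^{qh}-1|\ge1$ and $qhd\le|I|/2$. The sequence $(\tau^{qh}-1)^dy$ has the form \eqref{eq:y}, and its $i$-th polynomial has norm at least $C^{-d}\|P_i\|$. On the first half of $I$ it equals $(\tau^{qh}-1)^de$, so its squared $\ell^2$ norm there is at most $4^dL^2$. Lemma \ref{lem:sep} with $U=e^{3d}$ now gives $|\xi|\le\exp(CL^{0.7})$. But then $|y_j|\le N^{-1/2+o(1)}$ for all $j$, so $\dist(y_j,\mathcal L)=|y_j|$. By \eqref{eq:low}, this contradicts $|\xi|\ge R$, and \eqref{eq:claim} is proved.

Let $\beta,\beta'$ be independent copies of $a_0-a_1$. Then
\[
|\E e^{i\Re(a_0y)}|\le\exp\big(-\tfrac12\E[1-\cos\Re(\beta y)]\big).
\]
If $\nu=1$, then with probability at least $c$ we have $|\beta|,|\beta'|\le C$ and $|\Im(\bar\beta\beta')|\ge c$. On this event,
\[
2-\cos\Re(\beta y)-\cos\Re(\beta'y)\ge c\dist(y,\mathcal L)^2,\qquad \mathcal L=\{y:\Re(\beta y),\Re(\beta'y)\in2\pi\Z\}.
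\]
If $\nu=2$, we use $\mathcal L=(2\pi/\beta)\Z$ on the event $c\le|\beta|\le C$. Thus \eqref{eq:claim} gives $|\E e^{i\langle\xi,\mathbf X\rangle}|\le e^{-cL^2}$ on the region $R\le|\xi|\le\eta^{-2}$, whose volume is at most $\exp(CL^{1.25})$. By \eqref{eq:low}, the characteristic function of $g$ obeys the same bound there.

The ball $|\xi|\le R$ has volume at most $N^{o(1)}$. On it the two characteristic functions differ by at most $C\sum_j|y_j|^3\le N^{-1/2+o(1)}$.

Now add to both vectors an independent Gaussian with covariance $\eta^2\,\mathrm{Id}$. This makes the region $|\xi|>\eta^{-2}$ negligible. By Fourier inversion, the resulting densities differ by at most $N^{-2/5}$ everywhere. The smoothing changes each expectation by at most $C\sqrt k\,\eta\Lip(\Psi)$.
\end{proof}

\subsection{Flat points}
Call $u\in S$ \emph{$(\rho,\sigma)$-flat} if $|F(u)|\le B\rho^2$, $|F'(u)|\le B\rho$ and $|F''(u)|\le\sigma$.

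\begin{lemma}\label{lem:flat}
Let $N^{-1/2}\le\rho\le1/W$ and $B\rho\le\sigma\le B$.
\begin{enumerate}
\item[(a)] The expected number, on $\cB$, of cells of $S^*$ containing a $(\rho,\sigma)$-flat point is at most $CB^4N\rho^4\sigma^2$.
\item[(b)] If $\rho\le N^{-1/20}$, the probability that $\cB$ holds and some major cell contains such a point is at most $N^{-1/30}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $\rho$-net of $O(\rho^{-2})$ points in each cell. On $\cB$, a flat point yields a net point with $|F|\le3B\rho^2$, $|F'|\le2B\rho$ and $|F''|\le2\sigma$. At a given point of $S^*$ this has probability at most $CB^4\rho^6\sigma^2$, by Lemma \ref{lem:llt} with $k=1$. This proves (a).

For (b) we may take $\rho=N^{-1/20}$ and $\sigma=B$. Fix a net point, and condition on the coefficients with index outside $[N/2,N]$. Write the random parts of $F$ and $F'$ as $A_1+iA_2$ and $A_3+iA_4$. Their complex Gram determinant in $L^2(\P)$ is at least $c$, and it is the squared norm of
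\[
(A_1\wedge A_3-A_2\wedge A_4)+i(A_1\wedge A_4+A_2\wedge A_3).
\]
So one of the four real pairs appearing here has covariance bounded above and below. The Berry--Esseen theorem for convex sets \cite{Ben} bounds the error of Gaussian approximation for this pair by $C$ times the sum of the third absolute moments of its summands, which is $O(N^{-1/2})$. The total probability is thus at most $CQ^3\rho^{-2}(B^2\rho^3+N^{-1/2})\le N^{-1/30}$.
\end{proof}

Let $\cN$ be the event that $\cB$ holds and that every $u\in S$ with $|F(u)|\le BN^{-1/2}$ and $|F'(u)|\le BN^{-1/4}$ lies outside the major cells and has $|F''(u)|>2/W$. Lemma \ref{lem:flat}, together with conjugation symmetry if $\nu=2$, gives
\begin{equation}\label{eq:N}
\P(\cN)\ge1-1/W .
\end{equation}

\subsection{The formula}
Let $m\in\{0,1\}$ and $1/N\le\sigma\le B$. Let $\Omega$ be the part of $S^*$ where $\Re u$ lies in a given interval, at distance at least $1/N$ from the edges of $S$. Put
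\[
Z=\#\{u\in\Omega:\ F^{(m)}(u)=0,\ |F^{(1-m)}(u)|\le\sigma,\ |F^{(m+1)}(u)|\ge1/W\}.
\]
Let $g_u$ be the Gaussian density on $\C^3$ with the mean and covariance of $X(u)$, and let
\[
\mu=\int_\Omega\int_{\{x_m=0,\ |x_{1-m}|\le\sigma,\ |x_{m+1}|\ge1/W\}}|x_{m+1}|^2g_u(x)\,dx\,dA(u).
\]
We write $(Z)_k=Z(Z-1)\cdots(Z-k+1)$.

\begin{thm}\label{thm:KR}
Uniformly for $1\le k\le L^{0.1}$,
\[
\E[(Z)_k;\cB]=\mu^k+O\big(N^{-1/3}(1+N\sigma^2)^k\big).
\]
\end{thm}

\begin{proof}
Let $K$ be the set of $(u,x)$ with $u\in\Omega$, $|x|\le W$, $|x_{1-m}|\le\sigma$ and $|x_{m+1}|\ge1/W$. Choose $N^3$-Lipschitz functions $\chi^\pm$ with values in $[0,1]$ that agree with $1_K$ at distance more than $2N^{-3}$ from $\partial K$. We require that $\chi^+=1$ within $N^{-3}$ of $K$, and that $\chi^-=0$ within $N^{-3}$ of its complement. Let $\varphi$ be a standard mollifier on $\C$ at scale $N^{-10}$. Put
\[
\Psi_u^\pm(x)=\chi^\pm(u,x)\varphi(x_m)|x_{m+1}|^2,\qquad I^\pm=\int\prod_{i=1}^k\Psi^\pm_{u_i}(X(u_i))\,dA(u_1)\cdots dA(u_k),
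\]
where the integral is over the tuples with mutual distances at least $W^{-3}$.

Write $H=F^{(m)}$ and assume $\cB$. If $H(u)=0$ and $|H'(u)|\ge1/(2W)$, then $H$ is injective on the disk of radius $W^{-2}$ about $u$. On that disk, $\varphi(H)|H'|^2$ has integral one and is supported within $N^{-9}$ of $u$. Conversely, by Rouch\'e's theorem, every $v$ with $\Psi_v^\pm(X(v))\ne0$ is within $N^{-9}$ of such a zero. Therefore $I^-\le(Z)_k\le I^+$ on $\cB$. Since $I^\pm\le N^{Ck}$ always, the complement of $\cB$ contributes a negligible amount to $\E I^\pm$.

The integrand of $I^\pm$ is an $N^{Ck}$-Lipschitz function of $\mathbf X$, with $L^1$ norm at most $(C\sigma^2W^4)^k$, and $W^k=N^{o(1)}$. By Lemma \ref{lem:llt}, replacing the law of $\mathbf X$ by $g$ changes $\E I^\pm$ by at most $N^{-2/5+o(1)}(1+N\sigma^2)^k$.

Suppose that each $u_i$ is at distance at least $N^{1/2}$ from $u_{i'}$ and $\bar u_{i'}$ for all $i'\ne i$. Summation by parts bounds the covariances between $X(u_i)$ and $X(u_{i'})$ by $N^{-1/2+o(1)}$. Fourier inversion and the eigenvalue bound of Lemma \ref{lem:llt} then give $\|g-\prod_ig_{u_i}\|_\infty\le N^{-1/2+o(1)}$. The other tuples have volume at most $N^{k-1/2+o(1)}$, and both densities are at most $\exp(CL^{1/2})$ wherever they are used. Hence
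\[
\E I^\pm=\Big(\iint\Psi^\pm_ug_u\Big)^k+O\big(N^{-2/5+o(1)}(1+N\sigma^2)^k\big).
\]
Finally, $g_u$ and its gradient are bounded, and its tail beyond $|x|=W/2$ is negligible. So $\iint\Psi_u^\pm g_u=\mu+O(1/N)$ and $\mu\le CW^4(1+N\sigma^2)$, which completes the proof.
\end{proof}

\subsection{The Gaussian integrals}\label{sec:gauss}
Let $\cJ=[M,n]$, $u\in S^*$ and $x=\Re u>0$. Consider the normalized vector $((2x)^{m+1/2}F^{(m)}(u))_{m=0,1,2}$. Its Hermitian covariances are Riemann sums for $(-1)^{m+m'}\int_0^\infty s^{m+m'}e^{-s}ds$. Its covariances without conjugation are $O(1/Q)$ by summation by parts, since $u$ is not major. So its covariance matrix is within
\begin{equation}\label{eq:coverr}
O\big((M+1)/N+e^{-nx/N}+1/Q\big)
\end{equation}
of that of $(\xi_0,\,-\xi_0-\xi_1,\,2\xi_0+4\xi_1+2\xi_2)$, where the $\xi_m$ are independent standard complex Gaussians.

For this limiting vector, $(F,F')$ has density $(2x)^4/\pi^2$ at the origin, and $\E[|F''|^2\mid F=F'=0]=4(2x)^{-5}$. Without the cutoff at $1/W$, the inner integral in $\mu$ is then
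\begin{equation}\label{eq:int}
\frac{2\sigma^2}{\pi x}\big(1+O(\sigma^2)\big)\quad\text{if }m=1,\qquad\qquad
\frac1{4\pi x^2}\int_0^{8\sigma^2x^3}se^{-s}ds\quad\text{if }m=0 .
\end{equation}

\subsection{Bands}\label{sec:bands}
To cover both sides of the unit circle we use the scales $N=e^{-r}n/2$, $r=0,1,2,\dots$, with $\ell=1$. The \emph{band} at scale $N$ is $\{1/e<\Re u\le1\}$ for $r\ge1$, and $\{0\le\Re u\le1\}$ for $r=0$. For an \emph{inner} band we put $b_j=a_j$, $z=e^{-u/N}$ and $\kappa=0$. For an \emph{outer} band we put $b_j=a_{n-j}$, $z=e^{u/N}$ and $\kappa=n/N$. In both cases
\begin{equation}\label{eq:band}
p_n(z)=\sqrt N\,e^{\kappa u}F(u).
\end{equation}

\section{The number of components: proof of Theorem \ref{thm:clt}}\label{sec:clt}

\begin{lemma}\label{lem:RH}
If $p_n$ is not constant, then $D_n$ equals $n-\deg p_n$ plus the number of small critical points.
\end{lemma}

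\begin{proof}
By the maximum principle, each component of $\{|p_n|\le t\}$ has connected complement, hence connected boundary. So $b_0(\Lambda_n)$ is the number of components of $\{|p_n|<t'\}$ for $t'$ slightly larger than $t$. These components are simply connected. By the Riemann--Hurwitz formula, each contains one more zero than critical point. Now sum over the components.
\end{proof}

\subsection{Poisson approximation on an annulus}
Put $T_m=\max_{|z|=1}|p_m(z)-a_0|$.

\begin{lemma}\label{lem:poisson}
Let $N$ be large and $1\le\ell\le L^{0.05}$. Put
\[
A=\{z:e^{-\ell}/N<\log(1/|z|)\le1/N\},\qquad M^+=\lceil Ne^\ell L^2\rceil .
\]
There is a function $Y$ of $a_0,\dots,a_{M^+}$, with values in $\{0,1,\dots,\infty\}$, that has the following properties.
\begin{enumerate}
\item[(a)] If $Y<\infty$, $n\ge M^+$, and $|a_j|\le j$ for $j>M^+$, then $p_n$ has exactly $\nu Y$ small critical points in $A$.
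\item[(b)] Fix $a_0,\dots,a_M$, where $0\le M\le N/L^{20}$, $|a_0|\le\sqrt NL^2$, and $T_m\le\sqrt N/L^8$ for $m\le M$. Then the conditional law of $Y$ is within $\exp(-L^{0.1})$, in total variation, of a Poisson law with mean $\mu\le C\ell$. If $|a_0|\le\sqrt N/L^8$, then $\mu=\lambda\ell/\nu+O(L^{-7})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $F$ from $p_{M^+}$. Let $Z^\pm$ be the counts of Theorem \ref{thm:KR} with
\[
m=1,\qquad \sigma=tN^{-1/2}\pm1/N,\qquad \Re u\in[e^{-\ell}\mp1/N,\,1\pm1/N].
\]
Put $Y=Z^-$ if $\cN$ holds and $Z^-=Z^+$, and put $Y=\infty$ otherwise.

(a) Let $\hat F$ be formed in the same way from $p_n$. Then $|\hat F-F|+|\hat F'-F'|\le e^{-cL^2}$ on $S$. Let $u$ be a small critical point of $\hat F$ corresponding to a point of $A$, or a point counted by $Z^-$. By $\cN$, the disk of radius $2N^{-2}$ about $u$ avoids the major cells, and $|F''|>2/W$ on it. By Rouch\'e's theorem, $F'$ and $\hat F'$ each have exactly one zero in this disk, and these zeros lie within $N^{-2}$ of $u$. The two critical values differ by less than $1/N$. So the number of small critical points in $A$ lies between $\nu Z^-$ and $\nu Z^+$.

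(b) Condition \eqref{eq:H} holds, and the error \eqref{eq:coverr} is $O(L^{-20})$. By Bernstein's inequality, the mean of $X(u)$ is $(a_0/\sqrt N,0,0)+O(L^{-8})$. The density of the normalized vector of Section \ref{sec:gauss}, at a point whose first two entries are bounded, is therefore at most $Ce^{-c|x_2|^2}$, whatever $a_0$ is. Let $\mu^\pm$ be the Gaussian integrals for $Z^\pm$. It follows that $\mu^\pm\le C\ell$ and $\mu^+-\mu^-\le N^{-1/3}$. If $|a_0|\le\sqrt N/L^8$, then \eqref{eq:int} gives
\[
\mu^\pm=\big(1+O(L^{-8})\big)\frac{2\pi N}{\nu}\int_{e^{-\ell}}^1\frac{2t^2}{\pi Nx}\,dx=\frac{\lambda\ell}\nu+O(L^{-7}).
\]

Put $\mu=\mu^-$ and $Z=Z^-1_{\cB}$. By \eqref{eq:N} and Theorem \ref{thm:KR} with $k=1$, we have $\P\{Y\ne Z\}\le2/W$. The same theorem gives $\E(Z)_k=\mu^k+O(N^{-1/4})$ for $k\le K=\lfloor L^{0.1}\rfloor$. For $y<K$, Bonferroni's inequalities state that
\[
\Big|\P\{Z=y\}-\sum_{k=y}^{K-1}\frac{(-1)^{k-y}\,\E(Z)_k}{y!\,(k-y)!}\Big|\le\frac{\E(Z)_K}{y!\,(K-y)!}.
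\]
Also $\P\{Z\ge K\}\le\E(Z)_K/K!$. The same inequalities hold for a Poisson variable with mean $\mu$, whose factorial moments are $\mu^k$. So the two laws are within $C(2\mu)^K/K!+CN^{-1/4}\le e^{-2K}$ in total variation.
\end{proof}

\subsection{Long and short annuli}\label{sec:annuli}
Given a large $N_0$, put $L_1=2\log N_0$, $L_{i+1}=L_i+\ell_i$ and $N_i=e^{L_i}$, where
\[
\ell_i=L_i^{0.05}\ \text{ for odd }i,\qquad \ell_i=30\log L_i\ \text{ for even }i .
\]
Let $A_i$, $M_i$ and $Y_i$ be the objects $A$, $M^+$ and $Y$ of Lemma \ref{lem:poisson} for $(N_i,\ell_i)$. The annuli $A_i$ are adjacent, and $M_{i-2}\le N_i/L_i^{20}$. Let $J$ be the last index with $N_{J+1}\le n/\log^3n$. Then
\[
M_J\le n,\qquad L_J=\log n-O((\log n)^{0.05}),\qquad J+\sum_{i\le J\text{ even}}\ell_i=o(\log n).
\]

From now on we condition on $a_0$. Until Section \ref{sec:max} we assume that $|a_0|\le\sqrt{N_0}$, which fails with probability at most $e^{-cN_0}$. Define
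\[
G=\Big\{\max_{1\le j\le N_0}|a_j|\ge\tfrac12\Big\}\cap\big\{T_m\le\sqrt{m+N_0}\log(m+N_0)\text{ for all }m\big\}.
\]
Let $G_i$ be the same event with $m$ restricted to $m\le M_i$, and let $\cF_i=\sigma(a_0,\dots,a_{M_i})$. For $i\le0$ we put $M_i=0$ and let $G_i$ be the sure event. By \eqref{eq:SZ},
\begin{equation}\label{eq:G}
\P(G_{i-2}\setminus G)\le e^{-cL_i^2}\qquad(i\ge1).
\end{equation}
On $G_{i-2}$, Lemma \ref{lem:poisson}(b) describes the law of $Y_i$ given $\cF_{i-2}$. On $G$, the coefficient bound in part (a) holds for every $i$. Moreover, by the theorems of Montel and Hurwitz, on $G$ the number of critical points in $|z|<e^{-1/N_1}$ is bounded in terms of $N_0$.

It remains to treat the region beyond the annuli.

\begin{lemma}\label{lem:outer}
Fix $N_0$ and let $i\in\{J,J+1\}$. Given $\cF_{i-2}$, and uniformly on $G_{i-2}$, the following holds with probability $1-o(1)$: the sum of $n-\deg p_n$ and the number of small critical points in $|z|\ge e^{-1/N_i}$ is at most $(\log n)^{0.1}$.
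\end{lemma}

\begin{proof}
Call a band \emph{central} if it is inner with $N\ge N_i/e$, or outer with $\kappa<3L$. There are $O((\log n)^{0.05})$ central bands. Condition \eqref{eq:H} holds in these bands and in all outer bands. In a central band, $X(u)$ has bounded covariance, and its mean is bounded by Bernstein's inequality. By \eqref{eq:N}, the event $\cN$ holds in all central bands with probability $1-o(1)$. On $\cN$, by Theorem \ref{thm:KR}, the expected number of critical points of $F$ with $|F|\le2tN^{-1/2}$ within distance $1/10$ of such a band is $O(1)$.

These points account for all the small critical points in the central bands. For inner bands this is clear. In an outer band, \eqref{eq:band} shows that a small critical point satisfies
\begin{equation}\label{eq:out}
F'(u)+\kappa F(u)=0,\qquad |F(u)|\le tN^{-1/2}e^{-\kappa\Re u}.
\end{equation}
If $\kappa<3L$ and $\cN$ holds, then $|F''(u)|>2/W$. By Rouch\'e's theorem, $F'+\kappa F$ has only one zero within $2N^{-1/3}$ of $u$, and $F'$ has a zero within $N^{-1/3}$ of $u$. At the latter zero, $|F|\le2tN^{-1/2}$. This defines an injection into the points counted above. By Markov's inequality, the central bands contribute at most $(\log n)^{0.09}$ with probability $1-o(1)$.

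In an outer band with $\kappa\ge3L$, a solution of \eqref{eq:out} is $(N^{-1/3},B)$-flat on $\cB$. By Lemma \ref{lem:flat}, one exists with probability at most $N^{-c}$. The sum of these probabilities over $N\ge N_*$ tends to $0$ as $N_*\to\infty$.

Finally, the polynomial $v^{n-1}p_n'(1/v)/n=\sum_j(1-j/n)a_{n-j}v^j$ converges in law, locally uniformly in $|v|<1$, to a nonzero power series. Its zeros in $|v|<e^{-1/(eN_*)}$ account for $n-\deg p_n$ and for all the remaining critical points. If $N_*\to\infty$ slowly enough, Hurwitz's theorem shows that there are at most $\log\log n$ of them with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Fix $\eps>0$. Condition successively on $\cF_1,\cF_3,\dots$ and apply Lemma \ref{lem:poisson}(b). The family $(Y_i)_{i\text{ odd}}$ is then within $\P(G^c)+C\sum_iL_i^{-7}$, in total variation, of a family of independent Poisson variables with means $\lambda\ell_i/\nu$. The same holds for $(Y_i)_{i\text{ even}}$. Fix $N_0$ so large that this distance and $\P\{|a_0|>\sqrt{N_0}\}$ are less than $\eps$.

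By Lemmas \ref{lem:RH}, \ref{lem:poisson}(a) and \ref{lem:outer}, outside an event of probability $C\eps+o(1)$,
\[
D_n-\lambda\log n=\sum_{i\le J\text{ odd}}(\nu Y_i-\lambda\ell_i)+\sum_{i\le J\text{ even}}(\nu Y_i-\lambda\ell_i)+O((\log n)^{0.1}).
\]
With the Poisson variables in place of the $Y_i$, the first sum is asymptotically Gaussian with variance $(1+o(1))\nu\lambda\log n$. The second has mean zero and variance $o(\log n)$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Large deviations: proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

\subsection{The upper bound}
Take $N_0=\exp((\log n)^{2/3})$. The events $G^c$ and $\{|a_0|>\sqrt{N_0}\}$ then have probability smaller than any power of $n$. Put $Y_i'=Y_i1_{\{Y_i<\infty\}}$ and $s=\alpha/\lambda$. On $G_{i-2}$, Lemma \ref{lem:poisson}(b) gives
\[
\E[s^{Y_i'}\mid\cF_{i-2}]\le2e^{(s-1)\lambda\ell_i/\nu}.
\]
So the sum $\Sigma$ of the $Y_i'$ over odd $i\le J$ satisfies $\E[s^\Sigma;G]\le n^{(\alpha-\lambda)/\nu+o(1)}$. On $G$ we have $\nu\Sigma\le D_n$. Markov's inequality now gives $\P\{D_n\le\alpha\log n\}\le n^{-\psi(\alpha)/\nu+o(1)}$.

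\subsection{The lower bound}
Fix $\eps>0$ and then a large $N_0$. Let $E_i$ be the event that $G_i$ holds, that $\nu Y_j\le\alpha\ell_j$ for odd $j\le i$, and that $\nu Y_j\le\eps L_j^{0.05}$ for even $j\le i$. Put $P_i=\P(E_i)$, with $P_i=1$ for $i\le0$.

For odd $i$ let $q_i=\exp(-(\psi(\alpha)/\nu+\eps)\ell_i)$. By Lemma \ref{lem:poisson}(b) and Stirling's formula,
\[
\P\{\nu Y_i\le\alpha\ell_i\mid\cF_{i-2}\}\ge q_i\ \text{ on }G_{i-2},\qquad
\P\{\nu Y_{i-1}>\eps L_{i-1}^{0.05}\mid\cF_{i-3}\}\le q_i^3\ \text{ on }G_{i-3}.
\]
The second bound holds because the Poisson mean there is only $O(\log L_i)$. With \eqref{eq:G} we obtain
\begin{equation}\label{eq:rec}
P_i\ge q_iP_{i-2}-q_i^3P_{i-4}-e^{-cL_i^2}.
\end{equation}
We claim that $P_i\ge q_iP_{i-2}/2$ for all odd $i$. Indeed, the earlier cases give $P_{i-4}\le2P_{i-2}/q_i$ and $P_{i-2}\ge e^{-CL_i}$. So each subtracted term in \eqref{eq:rec} is at most $q_iP_{i-2}/4$, and the claim follows by induction.

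Let $i$ be the odd element of $\{J,J+1\}$. In the last step, replace $G_i$ by $G$, and replace the condition on $Y_i$ by the event of Lemma \ref{lem:outer}. Inequality \eqref{eq:rec} remains valid. This yields an event of probability at least $n^{-\psi(\alpha)/\nu-\eps-o(1)}$ on which $D_n\le(\alpha+\eps+o(1))\log n$. Since $\psi$ is continuous, Theorem \ref{thm:ldp} follows. \qed

\section{Maximal lemniscates: proof of Theorem \ref{thm:max}}\label{sec:max}

The $a_j$ are now standard complex Gaussians, and we write $p=p_n$. Letting $\alpha\to0$ in Theorem \ref{thm:ldp} gives $\P\{D_n=0\}\le n^{-\lambda+o(1)}$. For the lower bound we must empty adjacent annuli at the same time, which Lemma \ref{lem:poisson} alone does not allow.

Keep the notation of Section \ref{sec:annuli} with $N_0$ large and fixed, but condition on a value of $a_0$ with
\[
\tfrac12\sqrt{N_1}L_1^2\le|a_0|\le\sqrt{N_1}L_1^2.
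\]
This costs a constant factor in probability. On $G$, summation by parts gives $|p-a_0|\le C\sqrt{N_1}L_1$ for $|z|\le e^{-1/N_1}$. So that disk contains no small critical point. We redefine
\[
A_{J+1}=\{z:|z|\ge e^{-1/N_{J+1}},\ |z|^n\le n^{0.01}\},
\]
put $A_0=\emptyset$, and let $H_i$ be the event that $p$ has no small critical point in $A_i$.

\subsection{First moments}\label{sec:first}
We begin with the exterior of $A_{J+1}$. Condition on $\cF_{J-1}$ and assume $G_{J-1}$. By \eqref{eq:out}, a small critical point with $n^{0.01}<|z|^n\le n^{10}$ is, on $\cB$, a $(N^{-1/4-1/300},B)$-flat point in one of $O(1)$ outer bands with $N\asymp n/\log n$. By Lemma \ref{lem:flat}, this has probability at most $n^{-c}$.

If $|z|^n>n^{10}$, then $q(v)=v^np(1/v)$ satisfies $|q|,|q'|\le n^{-8}$ at $v=1/z$. At each point, $(q,q')$ has density at most $1$, as one sees by varying only $a_n$ and $a_{n-1}$. Also $|q''|\le n^3$ on the unit disk, except with probability $e^{-c\log^2n}$. A net of mesh $n^{-11}$ shows that this case has probability $O(n^{-10})$.

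Next let $1\le i\le J+1$, condition on $\cF_{i-2}$, and assume $G_{i-2}$. For $z\in A_i$ put $N(z)=\min(n/2,1/|\log|z||)$, and use \eqref{eq:band} with $N=N(z)$. At the point corresponding to $z$, the vector $X$ is complex Gaussian with covariance bounded above and below. Its mean is bounded, except that the first entry is $O(L_1^2)$ when $i=1$. Let $\Omega\subset A_i$ and $\Delta\subset\{|w|\le t\}$. By the Gaussian Kac--Rice formula, the expected number of critical points $z\in\Omega$ with $p(z)\in\Delta$ and $|p''(z)|\le\sigma N(z)^{5/2}$ is at most
\begin{equation}\label{eq:first}
C\operatorname{area}(\Delta)\min(1,\sigma^4)\int_\Omega N(z)\min(1,|z|^{-2n})\,dA(z).
\end{equation}
In particular, the conditional intensity $\rho$ of the small critical points satisfies $\rho(z)\le CN(z)$ on $A_i$. Together with the computation in Lemma \ref{lem:poisson}(b), this gives $\int_{A_i}\rho\le\mu_i$, where
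\[
\mu_i=\lambda\ell_i+1\quad(2\le i\le J),\qquad \mu_i=CL_i^{0.05}\quad(i=1,\ J+1).
\]

\subsection{Adjacent annuli}
In this section let $E_i=G_i\cap\{Y_1=\dots=Y_i=0\}$ and $P_i=\P(E_i)$. For $i\le0$, $E_i$ is the sure event.

\begin{lemma}\label{lem:palm}
For $1\le i\le J+1$,
\[
\P(E_{i-2}\cap H_{i-1}\cap H_i)\ge e^{-\mu_i}\,\P(E_{i-2}\cap H_{i-1})-N_i^{-c}P_{i-3}-e^{-cL_i^2}.
\]
\end{lemma}

\begin{proof}
Write $N=N_i$, $L=L_i$ and $A=A_{i-1}\cup A_i$, so that $N(\zeta)=N^{1+o(1)}$ on $A$. Condition on $\cF_{i-2}$ and assume $G_{i-2}$.

Fix $z\in A_i$. Applying the Gram--Schmidt process to $p(z),p'(z),p''(z)$, we write
\[
p=\xi_0e_0+\xi_1e_1+\xi_2e_2+\tilde p .
\]
Here the $e_m$ are polynomials with orthonormal coefficient vectors, $\xi$ is standard Gaussian in $\C^3$ and independent of $\tilde p$, and $p^{(m)}(z)$ is an affine function of $\xi_0,\dots,\xi_m$. For Borel $\Phi\ge0$, the weighted Kac--Rice formula reads
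\begin{equation}\label{eq:palm}
\E\sum_{z\in A_i\text{ small critical}}\Phi(z,p)=\int_{A_i}\rho(z)\,\E\Phi(z,p^z)\,dA(z).
\end{equation}
(This is the area formula, applied after solving $p'(z)=0$ for $a_n$.) The polynomial $p^z$ has the law of $p$ conditioned on $p'(z)=0$ and weighted by $|p''(z)|^21_{\{|p(z)|\le t\}}$. We realize $p^z$ by keeping $\tilde p$ and replacing $\xi$ with an independent vector $\xi^z$.

The constraints on $p^z$ force $|\xi_0^z|,|\xi_1^z|\le CL^2$. Given these two entries, $\xi_2^z$ has a density proportional to $|w+b|^2e^{-|w|^2}$ for some $b$, and this density is at most $(1+|w|^2)e^{-|w|^2}$. So $|\xi|,|\xi^z|\le L^3$ except with probability $e^{-L^2}$.

If $|z|\le1$, the coefficients of $e_m$ are $N(z)^{-1/2}P(j/N(z))\bar z^j$ for $M_{i-2}<j\le n$, where $P$ is a quadratic with $\|P\|\le C$. If $|z|>1$, the same holds with $n-j$ and $1/z$ in place of $j$ and $z$. Summation by parts gives
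\begin{equation}\label{eq:kernel}
|e_m(\zeta)|\le CN^{-1/2}\max(1,|\zeta|^n)\big/|\arg(\zeta/z)| .
\end{equation}

Call a small critical point $\zeta\in A$ of $p$ \emph{fragile} if one of the following holds:
\begin{itemize}
\item $|\arg(\zeta/z)|\le N^{-1/5}$;
\item $\zeta$ is within $N^{-5/4}$ of $\partial A$ or of the circle of radius $|z|$ about $0$;
\item $|p(\zeta)|>t-N^{-1/10}$;
\item $|p''(\zeta)|<N^{2.48}$.
\end{itemize}
Suppose that $G$ holds, that $|\xi|,|\xi^z|\le L^3$, and that $\zeta$ is a small critical point that is not fragile. Consider the disk of radius $N^{-3/2}$ about $\zeta$. There $|p''|\le N^{2.52}$ and $|p'''|\le N^{3.52}$. By \eqref{eq:kernel} and Cauchy's estimate, $h=p^z-p$ satisfies $|h|\le N^{-1/4}$ and $|h'|\le N^{3/4}$ there. On the boundary of the disk, the linear Taylor term of $p'$ at $\zeta$ has modulus at least $N^{0.98}$. By Rouch\'e's theorem, $p^z$ has a critical point in the disk, and this critical point is small.

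Let $V(r)$ be the conditional probability that $p$ has no small critical point in $A\cap\{|\zeta|<r\}$. We have shown that $p^z$ has none in $A\cap\{|\zeta|<|z|\}$ with probability at most $V(|z|)+\delta(z)$. Here $\delta(z)$ is $e^{-L^2}$ plus the conditional probability that $G$ fails or that a fragile point exists. Apply \eqref{eq:palm} to the small critical points of least modulus in $A$. For radii $r<r'$ in the range of $A_i$, we get
\[
V(r)-V(r')\le\int_{r\le|z|<r'}\rho(z)\big(V(|z|)+\delta(z)\big)\,dA(z).
\]
Gr\"onwall's inequality yields
\[
\P(H_{i-1}\cap H_i\mid\cF_{i-2})\ge e^{-\mu_i}\P(H_{i-1}\mid\cF_{i-2})-C\int_{A_i}N(z)\delta(z)\,dA(z).
\]
We integrate this over $E_{i-2}$. To count fragile points, use \eqref{eq:first} on $A_i$ given $\cF_{i-2}$, and on $A_{i-1}$ given $\cF_{i-3}$. With \eqref{eq:G}, this gives $\E[\delta(z);E_{i-2}]\le N^{-c}P_{i-3}+e^{-cL^2}$. Since $\int_{A_i}N(z)\,dA(z)\le CL$, the lemma follows.
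\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For $j\le J$, the events $H_j$ and $\{Y_j=0\}$ agree on $G\cap\{Y_j<\infty\}$. On $G_{j-2}$ we have $\P\{Y_j=\infty\mid\cF_{j-2}\}\le\exp(-L_j^{0.1})$. So Lemma \ref{lem:palm} and \eqref{eq:G} give
\[
P_i\ge e^{-\mu_i}P_{i-1}-\exp(-\tfrac12L_i^{0.1})P_{i-3}-e^{-cL_i^2}\qquad(1\le i\le J).
\]
Let $P_{J+1}$ be the probability that $p$ has no small critical point at all. By the exterior estimates of Section \ref{sec:first}, the same inequality holds for $i=J+1$. Since $\mu_i\le CL_i^{0.05}$, the induction used after \eqref{eq:rec} gives $P_i\ge e^{-\mu_i}P_{i-1}/2$ for all $i\le J+1$. Hence $P_{J+1}\ge n^{-\lambda-o(1)}$, which proves the first assertion.

For the mean we drop all conditioning and put $y=\log(1/|z|)$. For $2/n\le y\le1$, apply the computation of Section \ref{sec:gauss} with $N=1/y$. It now holds at every angle, without the term $1/Q$. It shows that the expected number of small critical points has density $\lambda y^{-1}(1+O(y+e^{-ny}))$ in $y$. This integrates to $\lambda\log n+O(1)$.

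The intensity is bounded on $|z|<1/e$. The bound \eqref{eq:first} holds, with the same proof, on the region $e^{-2}<|z|^n\le n^{10}$, so this region contributes $O(1)$. The region $|z|^n>n^{10}$ contributes $O(n\cdot n^{-10})$. Lemma \ref{lem:RH} completes the proof.
\end{proof}

\section{The lengths of the components: proof of Theorem \ref{thm:len}}\label{sec:len}

We return to a general coefficient law, with no conditioning. Let $R=R(n)\to\infty$ with $K=R^{2/3}=o(n)$. We will show that
\begin{equation}\label{eq:goal}
K^{-1}\#\{\text{components longer than }2\pi t/R\}\longrightarrow\Gamma(5/3)\quad\text{in probability.}
\end{equation}
The theorem follows on taking $\Gamma(5/3)K=(1\pm\eps)k$.

Consider the inner and outer bands with $N\ge\sqrt K$. By Jensen's formula, applied to $p_n$ and to its reversal, the number of zeros outside these bands is $O(\sqrt K\log K)$ in probability. Every component surrounds a zero, so we may ignore the components around these zeros. By \eqref{eq:N}, we may assume that $\cN$ holds in all our bands. At each point, one of $|F|,|F'|,|F''|$ then exceeds $N^{-1/2}$. By Cauchy's estimate and Jensen's formula, each cell contains $O(L)$ zeros of the band.

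\subsection{Components at fine scales are short}
Every continuum in $S$ of diameter at least $N^{-1/6}$ contains a point with $|F|>3tN^{-1/2}$. Otherwise, choose three of its points with mutual distances comparable to $N^{-1/6}$. The quadratic Taylor polynomial of $F$ at the first point is $O(BN^{-1/2})$ at all three. So $|F'|\le CBN^{-1/3}$ and $|F''|\le CBN^{-1/6}$ at the first point, contrary to $\cN$.

By \eqref{eq:band}, a component of $\{|p_n|\le t\}$ that meets the band therefore has diameter $O(N^{-1/6})$ in the variable $u$. Let $u=u_0+se^{i\theta}$ be a line through one of its points $u_0$. The function $|F(u)|^2-t^2N^{-1}e^{-2\kappa\Re u}$ of the real variable $s$ extends holomorphically to $|s|<1/20$. It is bounded there by $2B^2$, and it exceeds $t^2/N$ at some real $s$ with $|s|\le N^{-1/6}$. By Jensen's formula it has $O(L)$ zeros in $|s|\le1/100$.

Crofton's formula now shows that the corresponding component of $\Lambda_n$ has length $O(L/N)$ in the variable $z$. So the bands with $N>R^2$ contribute nothing to \eqref{eq:goal}, and we discard them.

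\subsection{Almost all components are almost circles}
We claim that in every band, for every $\sigma>0$,
\begin{equation}\label{eq:count}
\E\big[\#\{\text{zeros with }|F'|\le\sigma\};\cN\big]\le CN\min(1,\sigma^3)+N^{o(1)}.
\end{equation}
We may assume that $N^{-1/2}\le\sigma\le B$. The major cells contain $O(Q^3L)$ zeros. Put $\rho=\min(\sigma,1/W)$. By Lemma \ref{lem:flat}(a), the other zeros with $|F'|\le\rho$ contribute at most $CLB^6N\rho^4\le N\rho^3$. If $\sigma>1/W$, Theorem \ref{thm:KR} with $m=0$ bounds the remaining contribution by $CN\min(1,\sigma^4)$. This proves \eqref{eq:count}.

Call a zero $u_0$ \emph{regular} if $|F'(u_0)|\ge WN^{-1/4}$. By \eqref{eq:count}, the bands with $N\le R^2=K^3$ contain on average at most $K^{3/4+o(1)}$ irregular zeros. So we may ignore their components.

For a regular zero, put $r=tN^{-1/2}e^{-\kappa\Re u_0}/|F'(u_0)|$. Then $Br=o(|F'(u_0)|)$ and $\kappa r=o(1)$. So the derivative of $e^{\kappa u}F(u)$ is constant up to a factor $1+o(1)$ on $|u-u_0|\le2r$. The component around $u_0$ therefore surrounds no other zero, and its length in the variable $z$ is $(1+o(1))2\pi r/N$. Thus it remains to count the zeros with
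\begin{equation}\label{eq:thr}
|F'(u_0)|\le(1+o(1))(K/N)^{3/2}e^{-\kappa\Re u_0}.
\end{equation}

\subsection{Counting the circles}
Fix a large $T$. By \eqref{eq:count}, the bands with $N\notin[K/T,TK]$ contain on average at most $CK/T$ zeros satisfying \eqref{eq:thr}. A bounded number of bands remain, and $n/N\to\infty$ in them. The outer ones contribute $o(K)$, by \eqref{eq:count}, because $\kappa\to\infty$.

In the inner ones, the zeros in major cells and those with $|F'|<1/W$ contribute $o(K)$. To the other zeros we apply Theorem \ref{thm:KR} with $m=0$, $\sigma=(1\pm\eps)(K/N)^{3/2}$ and $k=1,2$. Each count has variance $O(N^{5/3})=o(K^2)$, and its mean is given asymptotically by \eqref{eq:int}. If $\nu=2$, conjugation supplies the other half of the band.

Put $y=\Re u/N$, sum over the bands, and let $\eps\to0$ and $T\to\infty$. Up to an error that is $o(K)$ in probability, the number of components longer than $2\pi t/R$ is
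\[
\int_0^\infty\frac{1}{2y^2}\int_0^{8R^2y^3}se^{-s}\,ds\,dy=R^{2/3}\int_0^\infty s^{2/3}e^{-s}\,ds=\Gamma(5/3)\,K .
\]
This proves \eqref{eq:goal}, and with it Theorem \ref{thm:len}. \qed

\begin{thebibliography}{99}

\bibitem{Ben} V. Bentkus, \emph{A Lyapunov-type bound in $\mathbb R^d$}, Theory Probab. Appl. 49 (2005), 311--323.

\bibitem{CN} N. A. Cook and H. H. Nguyen, \emph{Universality of the minimum modulus for random trigonometric polynomials}, Discrete Analysis (2021).

\bibitem{DPSZ} A. Dembo, B. Poonen, Q.-M. Shao and O. Zeitouni, \emph{Random polynomials having few or no real zeros}, J. Amer. Math. Soc. 15 (2002), 857--892.

\bibitem{EHP} P. Erd\H{o}s, F. Herzog and G. Piranian, \emph{Metric properties of polynomials}, J. Analyse Math. 6 (1958), 125--148.

\bibitem{GW} D. Gayet and J.-Y. Welschinger, \emph{Exponential rarefaction of real curves with many components}, Publ. Math. IH\'ES 113 (2011), 69--96.

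\bibitem{Ghosh} S. Ghosh, \emph{On the number of components of random polynomial lemniscates}, arXiv:2306.10795.

\bibitem{GRS} S. Ghosh, K. Ramachandran and A. Shekhar, \emph{Asymptotics of the number of components of random polynomial lemniscates}, arXiv:2605.29095.

\bibitem{KS} S. V. Konyagin and W. Schlag, \emph{Lower bounds for the absolute value of random polynomials on a neighborhood of the unit circle}, Trans. Amer. Math. Soc. 351 (1999), 4963--4980.

\bibitem{LR} E. Lundberg and K. Ramachandran, \emph{The arc length of a random lemniscate}, arXiv:1610.09791.

\bibitem{MY} M. Michelen and O. Yakir, \emph{Limit law for root separation in random polynomials}, preprint (2025).

\bibitem{Tao} T. Tao, \emph{The maximal length of the Erd\H{o}s--Herzog--Piranian lemniscate in high degree}, arXiv:2512.12455.

\bibitem{Zhang} T. Zhang, \emph{A proof of the Erd\H{o}s--Herzog--Piranian lemniscate conjecture}, arXiv:2611.12830.

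\end{thebibliography}

\end{document}
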